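\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{colthm}{Theorem \ref{mainthm}$'$}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Incidence strata with complex multiplicities by straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spink and Tseng showed that the $k$-part incidence strata in the symmetric powers of an affine variety $X$ are reduced fibers of one finite-type family, functorial in $X$, in which the multiplicities range over complex numbers with no vanishing subset sum. We give a short elementary proof of this theorem and of its colored version. The finiteness statement at its core comes from one identity of Newton type and one induction on monomials. These replace the Nullstellensatz and the graded Nakayama lemma, and the Chow embedding is not needed.

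We also show that the number $N_k$ of weighted power sums required to generate the family for $X=\A^1$ satisfies $2^k-1\le N_k\le k^{k+1}$.
\end{abstract}
\maketitle

\section{Introduction}
\noindent Let $X$ be an affine variety\footnote{A variety is a reduced separated scheme of finite type over $\C$. The construction below preserves irreducibility, so the reader may also require this.} over $\C$. A point of $\Sym^dX=X^d/S_d$ is a formal sum of $d$ points of $X$. Positive integers $P=(m_1,\ldots,m_k)$ with sum $d$ single out the closed \emph{incidence stratum}
$$\Delta^k_P(X):=\{m_1[x_1]+\ldots+m_k[x_k]\mid x_1,\ldots,x_k\in X\}\subset\Sym^dX,$$
taken with its reduced structure. For $X=\A^1$, the functions on this stratum are the polynomials in the \emph{weighted power sums}
$$p_j:=m_1x_1^j+\ldots+m_kx_k^j\qquad(j\ge1).$$
These make sense for complex $m_i$. The difficulty in interpolating the strata is to show that the algebra they generate is still finitely generated.

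\begin{exmp}
\label{twoex}
For $k=2$ we have
\begin{align*}
(m_1+m_2)x_1x_2&=p_1x_1+p_1x_2-p_2,\\
m_1x_1^2&=p_1x_1-m_2x_1x_2,\\
m_2x_2^2&=p_1x_2-m_1x_1x_2.
\end{align*}
If $m_1$, $m_2$ and $m_1+m_2$ are nonzero, these rules rewrite every monomial as a $\C[p_1,p_2]$-linear combination of $1,x_1,x_2$. So $\C[x_1,x_2]$ is a finite module over the Noetherian ring $\C[p_1,p_2]$, and hence so is $\C[p_1,p_2,p_3,\ldots]$.
\end{exmp}

For $X=\A^1$, finite generation in the absence of vanishing subset sums was proved by Sergeev and Veselov \cite[Theorem 5]{SV} when the $m_i$ take two values. Brookner, Corwin, Etingof and Sam \cite[Proposition 2.6]{BCES} proved it in general and in families; see also \cite[Proposition 3.1]{ER}. Spink and Tseng \cite{ST} extended the family to all affine varieties and to colored points. The purpose of this paper is to give a simpler proof of their theorem.

The finiteness proofs known to us begin by showing that the $p_j$ have no common zero except the origin. The shortest, in \cite{BCES}, does this with a Vandermonde determinant, and \cite{ST} does it with partial fractions. Finiteness then follows from the Nullstellensatz and the graded Nakayama lemma \cite[Lemma 3.5]{ST}. To reach an arbitrary $X$, Spink and Tseng interpolate and truncate the Chow embedding of $\Sym^d\A^n$, choose an embedding $X\subset\A^n$, and check functoriality in coordinates.

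We show instead that the rewriting in Example \ref{twoex} works for every $k$ (Lemma \ref{straightlem}). It applies to arbitrary elements of an arbitrary commutative ring, so we can use it directly on functions on $X^k$. Beyond the basic formalism of varieties, the proof relies only on the Hilbert basis theorem and on lying over, that is, the surjectivity of $\Spec C\to\Spec B$ for a finite extension $B\subset C$.

\begin{rmk}
Several ingredients are borrowed. Our definition of the family is Construction 2 of \cite[Section 2.2]{ST}, where its finite type and its fibers are obtained by comparison with the Chow construction. The passage from a finite module to a finitely generated subalgebra is as in \cite{BCES,ER}. The rewriting is modeled on the straightening algorithm for the descent basis of the coinvariant algebra of $S_k$ \cite{Garsia,Allen,ABR}, which corresponds to $m_1=\ldots=m_k=1$. Our contribution is the observation that this algorithm survives the introduction of weights, because the only coefficients it has to invert are the subset sums.
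\end{rmk}

\subsection{Statement of Results}
Write $[k]=\{1,\ldots,k\}$, and let $(\C^k)^\circ$ be the set of $(m_1,\ldots,m_k)\in\C^k$ with $\sum_{i\in S}m_i\ne0$ for every nonempty $S\subset[k]$.

\subsubsection{Interpolating incidence strata}
We prove the following result, which is \cite[Theorem 1.3]{ST}.

\begin{thm}[Spink--Tseng]
\label{mainthm}
To every affine variety $X$ one can attach, functorially in $X$, an affine variety $\Delta^k(X)$ over $(\C^k)^\circ$ whose reduced fiber at each tuple of positive integers $P=(m_1,\ldots,m_k)$ is $\Delta^k_P(X)\subset\Sym^{m_1+\ldots+m_k}X$.
\end{thm}

With $r$ colors, each multiplicity becomes a vector $\overline{m_i}=(m_{i,1},\ldots,m_{i,r})$. Let $((\C^r)^k)^\circ$ be the set of $\overline P=(\overline{m_1},\ldots,\overline{m_k})$ with $\sum_{i\in S}\overline{m_i}\ne\overline0$ for every nonempty $S\subset[k]$. When all $\overline{m_i}$ lie in $\mathbb{Z}_{\ge0}^r\setminus\{\overline0\}$, put $d_c=\sum_im_{i,c}$. The \emph{colored incidence stratum} $\Delta^{k,r}_{\overline P}(X)$ is then the image of
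\begin{equation}
\label{sigma}
\sigma:X^k\to\prod_{c=1}^r\Sym^{d_c}X,\qquad(x_1,\ldots,x_k)\mapsto\Big(\sum_{i=1}^km_{i,c}[x_i]\Big)_{1\le c\le r}.
\end{equation}
The same proof gives the colored statement \cite[Theorem 1.3$'$]{ST}.

\begin{colthm}[Spink--Tseng]
To every affine variety $X$ one can attach, functorially in $X$, a variety $\Delta^{k,r}(X)$ with an affine morphism to $((\C^r)^k)^\circ$ whose reduced fiber at each $\overline P\in(\mathbb{Z}_{\ge0}^r\setminus\{\overline0\})^k$ is $\Delta^{k,r}_{\overline P}(X)$.
\end{colthm}

Since $(\C^k)^\circ$ is affine, Theorem \ref{mainthm} is the case $r=1$.

\subsubsection{Bounds on the number of generators}
Let $N_k$ be the least $N$ such that every $p_j$ is a polynomial in $p_1,\ldots,p_N$ with coefficients regular on $(\C^k)^\circ$. For fixed $P\in(\C^k)^\circ$, define $N_k(P)$ in the same way with complex coefficients. These are the constants of \cite[Definition 5.1]{ST}, written in terms of power sums (see \cite[Lemma 3.6]{ST}).

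\begin{thm}
\label{boundthm}
For all $k\ge1$ we have
$$2^k-1\le N_k((1,2,4,\ldots,2^{k-1}))\le N_k\le k^{k+1}.$$
\end{thm}

Spink and Tseng give an upper bound of roughly $2^{k^2}k!^k$, and they check the lower bound for $k\le4$. They conjecture that $N_k=2^k-1$ \cite[Conjecture 1.11]{ST}, which we do not settle. Theorem \ref{boundthm} is not used in the proof of Theorem \ref{mainthm}$'$.

\section{Constructing the family}
\label{consect}
In this section we define $\Delta^{k,r}(X)$. Write $X=\Spec A$, and for $a\in A$ let $a^{(i)}=1\otimes\ldots\otimes a\otimes\ldots\otimes1$, with $a$ in position $i$. The definition is suggested by the following classical fact.

\begin{lem}
\label{symlem}
The coordinate ring $(A^{\otimes d})^{S_d}$ of $\Sym^dX$ is generated as a $\C$-algebra by the elements $a^{(1)}+\ldots+a^{(d)}$ with $a\in A$.
\end{lem}
\begin{proof}
The sum $\sum_{w\in S_d}b_{w(1)}\otimes\ldots\otimes b_{w(d)}$ is the coefficient of $t_1\cdots t_d$ in $(\sum_it_ib_i)^{\otimes d}$, so the invariants are spanned by the tensors $a^{\otimes d}=a^{(1)}\cdots a^{(d)}$. By Newton's identities, such a product is a polynomial in the sums $\sum_i(a^j)^{(i)}$.
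\end{proof}

\begin{defn}
\label{famdefn}
Let $W=((\C^r)^k)^\circ$, and regard the $m_{i,c}$ as functions on $W$. Let $\mathcal B(A)$ be the $\mathcal O_W$-subalgebra of $\mathcal O_W\otimes_\C A^{\otimes k}$ generated by
$$T_c(a):=m_{1,c}a^{(1)}+\ldots+m_{k,c}a^{(k)}\qquad(a\in A,\ 1\le c\le r),$$
and set $\Delta^{k,r}(X):=\Spec_W\mathcal B(A)$.
\end{defn}

The sheaf $\mathcal B(A)$ is quasi-coherent, being the image of a polynomial algebra over $\mathcal O_W$. Over an affine open $\Spec R\subset W$, the family is the spectrum of
$$B:=R[\,T_c(a)\mid a\in A,\ 1\le c\le r\,]\quad\subset\quad C:=R\otimes_\C A^{\otimes k}.$$
For $r=1$ we may take $\Spec R=W$, and then $\Delta^k(X)$ is simply $\Spec B$.

\section{Straightening with weighted power sums}
\label{straightsect}
In this section we prove the finiteness lemma. Let $x_1,\ldots,x_k$ and $m_1,\ldots,m_k$ be elements of a commutative ring, and let $p_j=\sum_im_ix_i^j$. For $U\subset[k]$ write $x_U=\prod_{i\in U}x_i$ and $m_U=\sum_{i\in U}m_i$. As power series in $t$,
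\begin{align*}
\sum_Um_Ux_Ut^{|U|}&=\Big(\sum_{i=1}^k\frac{m_ix_it}{1+x_it}\Big)\prod_{i=1}^k(1+x_it)\\
&=(p_1t-p_2t^2+p_3t^3-\ldots)\sum_Ux_Ut^{|U|}.
\end{align*}
The coefficient of $t^j$ gives
\begin{equation}
\label{newton}
\sum_{|U|=j}m_Ux_U=\sum_{|U|<j}(-1)^{j-|U|-1}p_{j-|U|}\,x_U.
\end{equation}
When all $m_i=1$, these are Newton's identities.

\begin{lem}
\label{straightlem}
Let $B_0\subset C$ be commutative rings and let $x_1,\ldots,x_k\in C$. Suppose that for each nonempty $S\subset[k]$ there are weights $m_1,\ldots,m_k\in B_0$, possibly depending on $S$, such that $m_S$ is a unit of $B_0$ and $p_1,\ldots,p_k\in B_0$. Then $B_0[x_1,\ldots,x_k]$ is spanned over $B_0$ by the monomials $x^\alpha=x_1^{\alpha_1}\cdots x_k^{\alpha_k}$ with all $\alpha_i<k$.
\end{lem}
\begin{proof}
We show that every monomial $x^\alpha$ lies in this span, by induction on its \emph{size} $\sum_i\alpha_i^2$. We may assume that some exponent is at least $k$. Then some $g\in\{0,\ldots,k-1\}$ does not occur as an exponent, and $S=\{i\mid\alpha_i>g\}$ is nonempty. Lowering the exponents in $S$ by one, we write $x^\alpha=x^\beta x_S$, where
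$$\beta_i\ge g\ \text{ for }i\in S,\qquad\beta_i<g\ \text{ for }i\notin S.$$
Since $m_S$ is a unit, we can solve \eqref{newton} with $j=|S|$ for $x_S$. Multiplying by $x^\beta$ then expresses $x^\alpha$ as a $B_0$-linear combination of the monomials $x^\beta x_U$ with $|U|\le|S|$ and $U\ne S$. The size of $x^\beta x_U$ is
$$\sum_{i=1}^k\beta_i^2+\sum_{i\in U}(2\beta_i+1).$$
The numbers $2\beta_i+1$ are positive, and those indexed by $S$ are strictly larger than all the others. So among the sets with $|U|\le|S|$, the size is maximal only at $U=S$, and the induction hypothesis applies to each of the other monomials.
\end{proof}

\section{Finite type and reduced fibers}
\label{proofsect}
In this section we check that the family of Definition \ref{famdefn} has the required properties.

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{mainthm}$'$]
\emph{Functoriality.} For a homomorphism $\phi:A'\to A$, the map $\mathrm{id}\otimes\phi^{\otimes k}$ sends $T_c(a)$ to $T_c(\phi(a))$. It therefore restricts to a map $\mathcal B(A')\to\mathcal B(A)$, compatibly with identities and composition.

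\emph{Finite type.} Choose a color $c(S)$ for each nonempty $S\subset[k]$, and let $R$ be obtained from the polynomial ring in the $m_{i,c}$ by inverting the sums $\sum_{i\in S}m_{i,c(S)}$. As the choices vary, these finitely many affine opens $\Spec R$ cover $W$. Fix one, and let $B\subset C$ be as in Section \ref{consect}. Take generators $a_1,\ldots,a_n$ of $A$, and put
$$B_0:=R[\,T_c(a_s^j)\mid 1\le c\le r,\ 1\le s\le n,\ 1\le j\le k\,]\subset B.$$
For each $s$, Lemma \ref{straightlem} applies to $x_i=a_s^{(i)}$ with the weights $m_i=m_{i,c(S)}$, because then $p_j=T_{c(S)}(a_s^j)$. Hence $C$ is spanned over $B_0$ by the finitely many monomials in the $a_s^{(i)}$ with all exponents less than $k$. The ring $B_0$ is a finitely generated $\C$-algebra, hence Noetherian. So the submodule $B\subset C$ is finite over $B_0$, and $B$ is a finitely generated $\C$-algebra.

As a subring of $C$, the ring $B$ is reduced. Thus $\Delta^{k,r}(X)$ is a variety, affine over $W$. Since $B\subset C$ is finite, the morphism
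$$\pi:W\times X^k\to\Delta^{k,r}(X)$$
is finite, and it is surjective by lying over. In particular $\Delta^{k,r}(X)$ is irreducible if $X$ is.

\emph{Fibers.} Let $\overline P\in\Spec R$ be a closed point, with maximal ideal $\mathfrak m$. Then $\pi$ maps the reduced scheme $\{\overline P\}\times X^k$ onto the fiber $\Spec(B/\mathfrak mB)$. The kernel of $B/\mathfrak mB\to A^{\otimes k}$ is therefore the nilradical. So the reduced fiber is the spectrum of the image, which is
$$B_{\overline P}:=\C\Big[\sum_{i=1}^km_{i,c}a^{(i)}\Bigm|a\in A,\ 1\le c\le r\Big]\subset A^{\otimes k},$$
where the $m_{i,c}$ now denote the coordinates of $\overline P$.

Suppose these coordinates are nonnegative integers, and let $\sigma$ be the map \eqref{sigma}. The function $a^{(1)}+\ldots+a^{(d_c)}$ on $\Sym^{d_c}X$ pulls back under $\sigma$ to $\sum_im_{i,c}a^{(i)}$. By Lemma \ref{symlem}, the image of $\sigma^*$ is exactly $B_{\overline P}$. Thus $\sigma$ factors as
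$$X^k\twoheadrightarrow\Spec B_{\overline P}\hookrightarrow\prod_{c=1}^r\Sym^{d_c}X,$$
the surjection induced by $\pi$ followed by a closed immersion. This identifies the reduced fiber, naturally in $X$, with $\sigma(X^k)=\Delta^{k,r}_{\overline P}(X)$.
\end{proof}

\begin{rmk}
The topological description in \cite[Proposition 4.1]{ST} can also be read off. Being finite and surjective, $\pi$ is a quotient map in the Euclidean topology. Two points of $\{\overline P\}\times X^k$ have the same image exactly when all $T_c(a)$ agree on them. Functions in $A$ take arbitrary values on a finite subset of $X$, so this means that the two configurations put the same total multiplicity on every point of $X$.
\end{rmk}

\section{Bounds on the constant $N_k$}
In this section we prove Theorem \ref{boundthm}. For the upper bound we feed Lemma \ref{straightlem} into the Cayley--Hamilton argument of \cite[Section 6]{ST}.

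\begin{proof}[Proof of Theorem \ref{boundthm}]
Let $R$ be the coordinate ring of $(\C^k)^\circ$ and let $B_0=R[p_1,\ldots,p_k]$. By Lemma \ref{straightlem}, the $B_0$-module $R[x_1,\ldots,x_k]$ is spanned by $k^k$ elements. The Cayley--Hamilton theorem, applied to multiplication by $x_i$, gives a monic $h_i\in B_0[z]$ of degree $k^k$ with $h_i(x_i)=0$. The product $h=h_1\cdots h_k$ is monic of degree $D=k^{k+1}\ge k$. For $j>D$, the relation
$$\sum_{i=1}^km_ix_i^{j-D}h(x_i)=0$$
expresses $p_j$ as a $B_0$-linear combination of $p_{j-D},\ldots,p_{j-1}$. Hence $N_k\le D$. Specializing the weights gives $N_k(P)\le N_k$ for every $P\in(\C^k)^\circ$.

Now let $P=(1,2,4,\ldots,2^{k-1})$ and $N=N_k(P)$, and write $p_{N+1}=G(p_1,\ldots,p_N)$. Keeping only the terms of degree $N+1$ in the $x_i$, we may assume that each monomial of $G$ has at least $2$ and at most $N+1$ factors. Then $t-G(t,\ldots,t)$ is a nonzero polynomial of degree at most $N+1$. For any $S\subset[k]$, setting $x_i=1$ for $i\in S$ and $x_i=0$ otherwise makes every $p_j$ equal to $m_S$. So this polynomial vanishes at all the subset sums $0,1,\ldots,2^k-1$, and $N+1\ge2^k$.
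\end{proof}

\end{document}
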